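\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\diag}{diag}

\title{Halving worst-case T-count bounds with shared phase gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T gates dominate the cost of many fault-tolerant computations, and Hadamard gates are the main obstacle to removing them. For an $n$-qubit Clifford+T circuit with $h$ Hadamard gates, the best published guarantee for an ancilla-free optimiser is a T-count of about $n^2/2+nh$. We give a randomised polynomial-time method that lowers this to about $n^2/4+nh/2$. The method teleports phase gadgets belonging to different Hadamard gates to one place, and resynthesises them so that almost every T gate serves two Hadamard gates. It is exact and uses no measurements. It needs no ancillae when, for example, the Hadamard gates occur in wide layers. For arbitrary circuits, $2k$ clean ancillae give the coefficient $\frac12(1+1/\sqrt{k})$ in front of $nh$. We also show that the coefficient $\frac12$ is optimal: for $h\gg n$ and $o(n)$ ancillae, some unitaries require $(\frac12-o(1))nh$ T and Hadamard gates in total.
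\end{abstract}

\section{Introduction}

In the usual fault-tolerant architectures a T gate consumes a distilled magic state, while Clifford gates are comparatively cheap. A compiler should therefore rewrite a circuit to use as few T gates as it can, preferably without adding qubits.

Two kinds of method have proved successful. The first merges phases. The \emph{phase teleportation} of Kissinger and van de Wetering~\cite{KW} uses the ZX-calculus to find phase gates that can be combined even when Hadamard gates separate them, and Zhang and Chen~\cite{ZC} obtain nearly the same counts with Pauli rotations. Merging is optimal when the angles are independent parameters, under the conditions of Refs.~\cite{WYLK,VPV}. However, it makes no use of the many identities specific to the angle $\pi/4$. Even a Hadamard-free circuit can have $2^n-1$ phases of which no two merge.

The second kind uses those identities, through \emph{phase polynomials}~\cite{AMM}. Hadamard-free optimisation amounts to Reed--Muller decoding~\cite{AM}, so the covering bound of Cohen and Litsyn~\cite{CL} gives a T-count of $n^2/2+O(n)$. Efficient algorithms were developed in Refs.~\cite{CH,HC}, in part by removing one qubit at a time with Lempel's matrix factorisation~\cite{Lempel}. Vandaele~\cite{Vandaele} proved that any circuit with $h$ internal Hadamard gates can be brought, in polynomial time and without ancillae, to a T-count of at most
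\begin{equation}\label{eq:old}
\tfrac12(n+1)(n+2h)+1 .
\end{equation}
Recent search-based optimisers~\cite{Ruiz,KGP,Fisher,WC} have lowered the counts of many benchmarks, but to our knowledge \eqref{eq:old} remains the best published guarantee.

The shape of \eqref{eq:old} has a simple explanation. Phases that commute with the next Hadamard gate can be moved past it. The remaining ones are described by a symmetric binary matrix, and cost about as many T gates as its rank, which may be close to $n$. Such a matrix holds only about $n^2/2$ bits, whereas each T gate acts on a parity specified by $n$ bits. Half of the available freedom is therefore unused. Nothing can be done about this for a single matrix, since its rank is a lower bound.

In this paper we recover the lost half by treating several matrices together. We add the same rank-one matrix to two of them, chosen so that both ranks drop. This needs their column spaces to intersect, which we arrange by always pairing a matrix that is nearly finished with one that has hardly been started. To bring the matrices of different Hadamard gates together, we teleport phase gadgets backwards as well as forwards through the circuit.

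Our results are worst-case asymptotic bounds. We report no experiments and claim no improvement on the individual benchmark circuits of Refs.~\cite{KW,WC}.

\section{Results}\label{sec:results}

We consider circuits built from CNOT, $H$ and the powers of $T=\diag(1,\omega)$, where $\omega=e^{i\pi/4}$. The T-count is the number of odd powers of $T$. Circuits are equivalent if they implement the same unitary up to a global phase. A clean ancilla starts and ends in $|0\rangle$. Hadamard gates before the first or after the last T gate can be set aside, so $h$ may be read as the number of internal ones, as in \eqref{eq:old}. All constants in $O(\cdot)$ are absolute.

Assign a Boolean variable to each input wire, and a new variable to the output of each Hadamard gate. Every wire then carries a parity of these variables. A parity is \emph{available} at a point of the circuit if it is a sum of the parities on the wires there.

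\begin{definition}
Cut a circuit into consecutive \emph{segments}. A Hadamard gate is \emph{fresh} if some parity that has been available since the start of its segment ceases to be available at that gate. Otherwise it is \emph{repeated}.
\end{definition}

\begin{theorem}\label{thm:free}
Given an $n$-qubit circuit with $h$ Hadamard gates, cut into $d$ segments with $r$ repeated Hadamard gates in total, one can find in expected polynomial time an equivalent ancilla-free circuit with $h$ Hadamard gates and T-count at most
\[
\frac{n^2}{4}+\frac{n(h+r)}{2}
+O\!\left(n^{3/4}(n+h)+n\,h^{2/3}d^{1/3}\right).
\]
\end{theorem}

This is asymptotically half of \eqref{eq:old} whenever $r$ and $d$ are $o(h)$. For example, a layer of Hadamard gates on distinct qubits is a segment with no repeated gate. The theorem thus halves the bound for all circuits whose Hadamard layers have growing average width.

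Layers are not required. Suppose the Hadamard gates come one at a time, separated by independent uniformly random invertible CNOT circuits and arbitrary phase gates. In segments of $b$ Hadamard gates, each is repeated with probability at most $2^{b-n}$. Indeed, this bounds the probability that a random hyperplane contains a given subspace of codimension at most $b$.

A few ancillae remove the condition on the Hadamard gates.

\begin{theorem}\label{thm:anc}
Let $1\le k\le\sqrt n$. Given any $n$-qubit circuit with $h$ Hadamard gates, one can find in expected polynomial time an equivalent measurement-free circuit with $2k$ clean ancillae, $O(h+k)$ Hadamard gates and T-count at most
\[
\frac{n^2}{4}+\left(1+\frac1{\sqrt k}\right)\frac{nh}{2}
+O\!\left(n^{3/4}(n+h)\right).
\]
\end{theorem}

Four ancillae already improve both leading coefficients of \eqref{eq:old}. In both theorems only the compiler is randomised, and its output is always exactly equivalent to its input.

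The next theorem applies to all circuits for a given unitary, however they are found.

\begin{theorem}\label{thm:lower}
Let $n\to\infty$, let $1\le w=o(n)$ and $a=o(n)$, and let $h$ be a multiple of $w$. There is an $n$-qubit circuit with $h$ Hadamard gates, in layers of width $w$, with the following property. Every equivalent circuit with $a$ clean ancillae, T-count $t$ and $h'$ Hadamard gates satisfies
\[
t+h'\ge(1-o(1))\left(\frac{n^2}{6}+\frac{nh}{2}\right)
\qquad\text{and}\qquad
t\ge(1-o(1))\left(\frac{n^2}{12}+\frac{nh}{4}\right).
\]
\end{theorem}

Our circuits have far fewer Hadamard gates than these bounds, so the three theorems together give the following.

\begin{corollary}\label{cor:tight}
Let $n\to\infty$ and $h/n\to\infty$. The least total number of T and Hadamard gates needed to implement an $n$-qubit circuit with $h$ Hadamard gates is $(\frac12+o(1))nh$ in the worst case, and this is attained in expected polynomial time. This holds in each of two settings:
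\begin{enumerate}
\item arbitrary circuits, with $2k$ clean ancillae, where $k\to\infty$ and $k\le\sqrt n$;
\item circuits with Hadamard layers of width $w$, without ancillae, where $w\to\infty$ and $w=o(n)$.
\end{enumerate}
\end{corollary}

Table~\ref{tab:bounds} collects these bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
 & Circuits & Ancillae & Leading terms\\ \hline
Phase teleportation~\cite{KW} & all & $0$ & no polynomial bound\\
Vandaele~\cite{Vandaele} & all & $0$ & $n^2/2+nh$\\
Theorem~\ref{thm:free} & $r,d=o(h)$ & $0$ & $n^2/4+nh/2$\\
Theorem~\ref{thm:anc} & all & $2k$ & $n^2/4+(1+k^{-1/2})\,nh/2$\\ \hline
Lower bound, T and $H$ gates & worst case & $o(n)$ & $n^2/6+nh/2$\\
Lower bound, T gates only & worst case & $o(n)$ & $n^2/12+nh/4$
\end{tabular}
\caption{Proven bounds in terms of the number of qubits $n$ and the number of Hadamard gates $h$ in the input. The first four rows are T-counts guaranteed by efficient algorithms.}
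\label{tab:bounds}
\end{table}

\section{Discussion}

We have halved the leading terms of the known T-count guarantee. For $h\gg n$, no optimiser with $o(n)$ ancillae can improve the constant further unless it raises the number of Hadamard gates from $h$ to $\Omega(nh)$. Our procedure can be run after any other optimiser, keeping the better circuit. Unlike phase teleportation, it introduces gadgets on new and typically dense parities, so it can increase the CNOT count. Its error terms also decay slowly, and we have not tried to optimise them.

Three gaps remain. First, the coefficient of $n^2$ in the number of T and Hadamard gates lies between $1/6$ and $1/4$. Our loss arises in the last block, where the parities become shorter as variables are removed. Second, if Hadamard gates are entirely free, our bounds on the coefficient of $nh$ differ by a factor of two.

Third, we do not know whether the term $r$ in Theorem~\ref{thm:free} can be removed without ancillae. The rewrites used here cannot remove it. Take the circuits of Section~\ref{sec:lower} with $w=1$ and quadratic forms of rank at least $n-2$. No available parity contains the variables of two different Hadamard gates. As long as the total signature (Section~\ref{sec:background}) is preserved, each such variable therefore needs $n-2$ gadgets of its own. An improvement would have to change the Hadamard structure of the circuit.

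\section{Methods}

The procedure has three parts.
\begin{itemize}
\item We decompose several symmetric matrices into shared rank-one terms. See Section~\ref{sec:joint}.
\item We use this to remove $b$ variables from a list of phase gadgets with about $bn/2$ T gates. See Section~\ref{sec:remove}.
\item We bring together the gadgets that obstruct different Hadamard gates, by teleportation in Section~\ref{sec:teleport} and with ancillae in Section~\ref{sec:ancillae}.
\end{itemize}
Section~\ref{sec:lower} proves the lower bound.

We will bound the \emph{expected} T-count of polynomial-time procedures whose output is always correct. This suffices. If the expectation is at most $B$, then by Markov's inequality a run has T-count at most $B+1$ with probability at least $1/(B+1)$, and we repeat until this happens. Throughout, $\beta=\lceil n^{3/4}\rceil$.

\subsection{Background: phase gadgets and signatures}\label{sec:background}

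The Hadamard gates divide a circuit into blocks $0,\dots,h$. The parities available in block $j$ form an $n$-dimensional space $V_j$ over $\F$. The intersection $E_j=V_{j-1}\cap V_j$ is spanned by the $n-1$ wires that the $j$th Hadamard gate does not touch, and $V_j$ is spanned by $E_j$ and a new variable. For $i<l$, a parity in $V_i\cap V_l$ does not contain the $l$th new variable and so lies in $V_{l-1}$. By induction,
\begin{equation}\label{eq:interval}
V_i\cap V_l\subseteq V_j\qquad(i\le j\le l).
\end{equation}

The unitary is a sum over paths, that is, over assignments to the variables. A \emph{gadget} on a parity $y$ multiplies a path by $\omega$ when $y$ has value $1$. It costs one T gate and some CNOTs wherever $y$ is available. Each T gate of the input is such a gadget. Its effect on a path does not depend on its position, so it can be \emph{teleported} between any two blocks in which $y$ is available~\cite{AMM}.

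The \emph{signature}~\cite{CH,HC} of a list $A$ of parities in a space $V$ is
\[
\sigma(A)=\sum_{y\in A}y\otimes y\otimes y\ \in V^{\otimes3}.
\]
In a basis $x_1,x_2,\dots$ of $V$, its entries are $\sigma_I=\sum_{y\in A}\prod_{i\in I}y_i$, indexed by sets $I$ of size one, two or three. The value of $y$, as an integer, is congruent modulo $8$ to
\begin{equation}\label{eq:expand}
\sum_i y_ix_i-2\sum_{i<j}y_iy_jx_ix_j+4\sum_{i<j<l}y_iy_jy_lx_ix_jx_l .
\end{equation}
Hence two lists in one block with the same signature differ only by $S$ and CZ gates, which need neither T nor Hadamard gates. We call such lists \emph{equivalent}, and insert these corrections without further mention. The gate $(-1)^{x_ix_jx_l}$ corresponds to the signature whose only nonzero entry is $\sigma_{\{i,j,l\}}$.

We use the following theorem of Lempel.

\begin{lemma}[\cite{Lempel}]\label{lem:lempel}
A symmetric matrix over $\F$ of rank $\rho$ is a sum of at most $\rho+1$ matrices $yy^\top$, and these can be found in polynomial time.
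\end{lemma}

\subsection{Joint decomposition of symmetric matrices}\label{sec:joint}

\begin{definition}
A \emph{joint decomposition} of symmetric $m\times m$ matrices $M_1,\dots,M_b$ over $\F$ is a list of pairs $(J,y)$, with $J\subseteq\{1,\dots,b\}$ and $y\in\F^m$, such that
\[
M_i=\sum_{(J,y)\,:\ i\in J}yy^\top\qquad\text{for every }i.
\]
\end{definition}

The worst-case length of such a list is essentially a generalised covering radius of a Reed--Muller code, as studied in Ref.~\cite{EWS}. Lemma~\ref{lem:lempel} gives length $b(m+1)$. We will reach about $bm/2$ in polynomial time, starting with random matrices.

Call $e$ a \emph{characteristic vector} of a symmetric matrix $M$ if $Me=\diag M$. Equivalently, $u^\top Mu=u^\top Me$ for all $u$. For $u\in\ker M$ we have $u\cdot\diag M=u^\top Mu=0$, so $\diag M$ lies in the column space $(\ker M)^\perp$. A characteristic vector thus exists, and it is unique modulo $\ker M$. Let $\cM(K,e)$ be the set of symmetric matrices with kernel exactly $K$ and characteristic vector $e$.

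The next lemma is Wedderburn's rank reduction~\cite{CFG}, with an estimate showing that the new kernel is hard to predict.

\begin{lemma}\label{lem:step}
Suppose $y\in K^\perp$ and $y\cdot e=1$. Then $M\mapsto M+yy^\top$ is a bijection from $\cM(K,e)$ to the disjoint union of the sets $\cM(K',e)$, where $K'$ ranges over the spaces $K\oplus\langle u\rangle$ with $u\cdot y=1$. If $M$ is uniform in $\cM(K,e)$, each $K'$ occurs with probability at most $16\,|K|\,2^{-m}$.
\end{lemma}

\begin{proof}
Since $y\cdot e=1$, adding $yy^\top$ adds $y$ to both $Me$ and $\diag M$. So $e$ remains characteristic in either direction.

Let $M\in\cM(K,e)$ and choose $u$ with $Mu=y$. Then $u\cdot y=u^\top Mu=u^\top Me=1$. Hence $M+yy^\top$ annihilates $K\oplus\langle u\rangle$. This is its whole kernel, since the rank changes by at most one.

Conversely, let $M'\in\cM(K',e)$ and suppose $(M'+yy^\top)x=0$. Multiplying by $u^\top$ gives $y\cdot x=0$, and then $M'x=0$. The kernel of $M'+yy^\top$ is therefore $K'\cap y^\perp=K$. This proves the bijection.

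Put $\rho=m-\dim K$. By a change of basis, $|\cM(K,e)|$ depends only on $\rho$ when $e\notin K$. Call this number $\mu_\rho$, so that $\mu_1=1$. There are $2^{\rho-1}$ spaces $K'$, and exactly one contains $e$. Thus $\mu_\rho\ge(2^{\rho-1}-1)\mu_{\rho-1}$ for $\rho\ge2$, and
\[
\mu_\rho\ge\prod_{i=1}^{\rho-1}(2^i-1)\ge\tfrac14\,2^{\binom{\rho}{2}},
\]
using $\prod_{i\ge1}(1-2^{-i})>1/4$.

An element of $\cM(K',e)$ is a symmetric form on a quotient of dimension $\rho-1$. If $e\in K'$, its diagonal is zero. Otherwise, take $e$ as the first basis vector, so that all diagonal entries but the first are determined by the off-diagonal ones. In both cases $|\cM(K',e)|\le2^{\binom{\rho-1}{2}+1}$. Dividing by $\mu_\rho$ gives at most $16\cdot2^{-\rho}$.
\end{proof}

A vector $y$ can serve two matrices only while their kernels together fail to span the space. We therefore stagger the matrices along a line, much as in spatially coupled codes~\cite{KRU}.

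\begin{algorithm}\label{alg:share}
\textbf{Shared reduction}: Given symmetric $m\times m$ matrices $M_1,\dots,M_k$ with $m\ge1$, set
\[
L=\lfloor\sqrt k\rfloor,\qquad \lambda=\lceil\log_2m\rceil,\qquad
s=\left\lfloor\frac{m-\lambda}{2L+1}\right\rfloor .
\]
Write $K_i$ for the current kernel of $M_i$.
\begin{enumerate}
\item Fix $e_i$ to be the lexicographically first characteristic vector of $M_i$.
\item For $j=2,\dots,k$, and within this for $i=\max(1,j-L),\dots,j-1$, hold a \emph{meeting} of $s$ rounds. A round is skipped if $e_i$ or $e_j$ lies in $K_i+K_j$. Otherwise, find
\[
y\in(K_i+K_j)^\perp\quad\text{with}\quad y\cdot e_i=y\cdot e_j=1,
\]
by a fixed rule depending only on $K_i,K_j,e_i,e_j$. Output $(\{i,j\},y)$, and add $yy^\top$ to $M_i$ and then to $M_j$.
\item Decompose what remains of each $M_i$ separately, using Lemma~\ref{lem:lempel}.
\end{enumerate}
\end{algorithm}

The vector $y$ exists because two nonzero vectors of $\F^m/(K_i+K_j)$ are either equal or independent. The output is always a joint decomposition.

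\begin{lemma}\label{lem:random}
For independent uniformly random symmetric $M_1,\dots,M_k$, the output of Algorithm~\ref{alg:share} has expected length at most
\[
\tfrac12\bigl(k+\sqrt k\bigr)m+k\bigl(\tfrac12\lambda+\sqrt k+69\bigr).
\]
\end{lemma}

\begin{proof}
Let the \emph{record} consist of the vectors $e_i$ and all the kernels seen so far. It determines every choice made in step~2. Conditioned on the record, the current matrices are independent, and $M_i$ is uniform in $\cM(K_i,e_i)$. This holds initially, and the bijection of Lemma~\ref{lem:step} preserves it at each update.

Fix a meeting $(i,j)$ and follow $\Sigma=K_i+K_j$ from the start of the algorithm to the end of that meeting. By then $i$ has had at most $L+(j-i)$ meetings, and $j$ at most $L-(j-i)+1$. So the two kernels are enlarged at most $(2L+1)s\le m-\lambda$ times in total. We bound the probability that $e_i$ or $e_j$ ever lies in $\Sigma$ during this period.

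Write $K_i^0$ for the initial kernel. For $x\ne0$ the vector $M_ix$ is initially uniform, so $\mathbb E|K_i^0|<2$. Initially, $e_i\in\Sigma$ means that some $x\in K_j^0$ is characteristic for $M_i$. For fixed $x$ this imposes at least $m-1$ independent linear conditions on $M_i$. Since $M_i$ and $M_j$ are independent, $\Sigma$ initially contains $e_i$ or $e_j$ with probability at most $8\cdot2^{-m}$.

Now suppose $K_i$ grows to $K_i\oplus\langle u\rangle$. A vector $e\notin\Sigma$ enters $\Sigma$ only if $u\in e+\Sigma$. This allows at most $|\Sigma|/|K_i|$ new kernels, so by Lemma~\ref{lem:step} it has conditional probability at most $16|\Sigma|2^{-m}$. The same holds when $K_j$ grows. Before the $\tau$th enlargement, $|\Sigma|\le2^{\tau-1}|K_i^0||K_j^0|$. The probability that the meeting has any skipped round is therefore at most
\[
8\cdot2^{-m}+2\cdot16\cdot4\sum_{\tau=1}^{m-\lambda}2^{\tau-1-m}
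\le136\cdot2^{-\lambda}\le\frac{136}{m}.
\]

There are $p=kL-L(L+1)/2$ meetings, and $ps\le km/2$ rounds. So at most $68k$ rounds are skipped in expectation. Each executed round outputs one pair and lowers the total rank by two. By Lemma~\ref{lem:lempel}, the expected length is at most
\[
k(m+1)-ps+68k\le\left(k-\frac{p}{2L+1}\right)m+k\bigl(\tfrac12\lambda+L+69\bigr).
\]
Finally,
\[
k-\frac{p}{2L+1}=\frac k2+\frac{k+L(L+1)}{2(2L+1)}\le\frac{k+\sqrt k}{2},
\]
because $(\sqrt k-L)(\sqrt k-L-1)\le0$.
\end{proof}

For arbitrary matrices we add random masks, as in random self-reduction~\cite{BLR}. A separate mask for every matrix would cost more than we save. However, the set $J$ in a pair may be arbitrarily large, so a mask used many times is paid for only once.

\begin{lemma}\label{lem:worst}
For any $b$ symmetric $m\times m$ matrices, one can find in polynomial time a joint decomposition of expected length at most
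\[
\tfrac12bm+O\bigl(mb^{2/3}+b^{4/3}+b\log(m+2)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Let $k=\lceil b^{2/3}\rceil$, and split the matrices into $\lceil b/k\rceil$ groups of size $k$, padding with zero matrices. Draw independent uniform symmetric matrices $R_1,\dots,R_k$, and add $R_i$ to the $i$th member of every group. Each group is now uniformly distributed. We apply Lemma~\ref{lem:random} to each and add the expectations, which requires no independence between groups.

To undo the masks, decompose each $R_i$ by Lemma~\ref{lem:lempel}, taking for $J$ the set of all matrices that received it. The expected total is at most
\[
(b+k)\Bigl(\tfrac12\bigl(1+k^{-1/2}\bigr)m+\tfrac12\lambda+\sqrt k+69\Bigr)+k(m+1),
\]
which has the stated form.
\end{proof}

\subsection{Removing variables from a list of gadgets}\label{sec:remove}

Let $V=\langle v_1,\dots,v_b\rangle\oplus F$, where the $v_i$ are independent and $F$ has basis $f_1,\dots,f_m$. The \emph{slice} of a signature $\sigma$ at $v_i$ is the symmetric matrix $M_i$ with entries $(M_i)_{pq}=\sigma_{\{v_i,f_p,f_q\}}$.

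\begin{lemma}\label{lem:clear}
Let $A$ be a list in $V$, with a joint decomposition of its slices. One can find in polynomial time an equivalent list consisting of
\begin{itemize}
\item the parity $y+\sum_{i\in J}v_i$ for each pair $(J,y)$, where $y$ is read as an element of $F$;
\item at most $3b^2$ further parities in $V$;
\item a list in $F$.
\end{itemize}
\end{lemma}

\begin{proof}
We append parities to $A$ until every entry of its signature $\sigma$ that involves some $v_i$ vanishes. The parities of the first item make all slices zero.

Next, for each $i<j$ let $y=\sum_p\sigma_{\{v_i,v_j,f_p\}}f_p$, and append
\[
y,\qquad y+v_i,\qquad y+v_j,\qquad y+v_i+v_j .
\]
Their contributions to $\sigma_I$ cancel in pairs unless $I$ contains both $v_i$ and $v_j$. They clear all the entries $\sigma_{\{v_i,v_j,f_p\}}$.

It remains to clear the entries with $I\subseteq\{v_1,\dots,v_b\}$. For $i=b,\dots,1$, write the matrix $(\sigma_{\{v_i,v_p,v_q\}})_{p,q<i}$ as a sum of at most $i$ terms $yy^\top$. Append the corresponding parities $v_i+y$, and then append $v_i$ if $\sigma_{\{v_i\}}=1$. These parities lie in $\langle v_1,\dots,v_i\rangle$, so they disturb no entry cleared earlier. The last two stages use at most $2b(b-1)+b(b+3)/2\le3b^2$ parities.

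Let $A'$ be the list of all appended parities. The signature of the concatenation of $A$ and $A'$ is unchanged if we delete the $v_i$-coordinates of its members. This gives a list $A''$ in $F$ with $\sigma(A)=\sigma(A')+\sigma(A'')$.
\end{proof}

Note that $|A''|\le|A|+|A'|$, so lists stay of polynomial size under repeated use of the lemma.

For $b\le\beta$, both $b^2$ and $b\log n$ are $O(nb^{2/3})$. Lemmas~\ref{lem:worst} and~\ref{lem:clear} therefore give the following.

\begin{corollary}\label{cor:remove}
Let $\dim V\le n$, and let $F\subseteq V$ have dimension $m$ and codimension $b\le\beta$. Any list in $V$ can be replaced by a list in $F$ together with, in expectation, at most $bm/2+O(nb^{2/3})$ other gadgets.
\end{corollary}

\begin{corollary}\label{cor:last}
Any list in an $n$-dimensional space can be replaced by one of expected length at most $n^2/4+O(n^{7/4})$.
\end{corollary}

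\begin{proof}
Apply Corollary~\ref{cor:remove} repeatedly, removing $\beta$ dimensions at a time, or fewer in the last step. The main term of a step satisfies $bm/2\le\bigl((m+b)^2-m^2\bigr)/4$, and these bounds sum to $n^2/4$. There are $O(n^{1/4})$ steps, each with error $O(n^{3/2})$.
\end{proof}

\subsection{Teleporting gadgets in both directions}\label{sec:teleport}

A \emph{window} is a run of $b\le\beta$ consecutive Hadamard gates. We number its blocks $0,\dots,b$, so that its last block is the first block of the next window. Put $F=V_0\cap V_b$. By \eqref{eq:interval}, $F$ is available throughout the window.

Regard the window as a segment. Its $j$th Hadamard gate is fresh exactly when $V_0\cap V_{j-1}\not\subseteq E_j$. In that case $\dim(V_0\cap V_j)=\dim(V_0\cap V_{j-1})-1$, and otherwise the dimension is unchanged. So the number $c$ of fresh gates is the codimension of $F$ in $V_0$.

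Initially all gadgets are \emph{pending}. The following routine leaves pending gadgets only in the last block of the window. A symmetric matrix is \emph{alternating} if its diagonal is zero.

\begin{algorithm}\label{alg:sweep}
\textbf{Sweep}: For $j=1,\dots,b$, do the following.
\begin{enumerate}
\item Choose $v_j\in V_{j-1}\setminus E_j$, taking $v_j\in V_0$ if the $j$th Hadamard gate is fresh. Extend a fixed basis of $F$ to a basis of $E_j$.
\item Using $V_{j-1}=\langle v_j\rangle\oplus E_j$, let $M$ be the slice at $v_j$ of the pending gadgets in block $j-1$. Let $M_F$ be its $F\times F$ corner, let $\delta=\diag M_F$, and set $N_j=M_F+\delta\delta^\top$. This matrix is alternating.
\item Decompose $N_j$ by Lemma~\ref{lem:lempel}, adding the term $y=0$ if needed to make the number of terms even. Call the resulting gadgets $v_j+y$, with $y\in F$, \emph{heavy}.
\item Pad $N_j$ with zeros and decompose $M+N_j$ too. Apply Lemma~\ref{lem:clear} to the combined decomposition of $M$. Teleport the resulting list in $E_j$ to block $j$, where it is pending. Call the other gadgets that are not heavy \emph{light}.
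\end{enumerate}
\end{algorithm}

Each Hadamard gate has at most $n+1$ heavy gadgets. The matrix $M+M_F$ is supported on at most $b$ rows together with at most $b$ columns, so $M+N_j$ has rank at most $2b+1$. A window thus has $O(b^2)$ light gadgets, which we leave in place.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Split the segments into at most $d+h/\beta$ windows. A gate that is fresh in its segment is also fresh in its window. We process the windows from left to right, beginning each with Algorithm~\ref{alg:sweep}.

The heavy gadgets of a fresh gate lie in $V_0$, because $v_j\in V_0$ and $F\subseteq V_0$. Teleport all of them back to block $0$, and apply Corollary~\ref{cor:remove} to $F\subseteq V_0$. This leaves, in expectation, at most $cn/2+O(nc^{2/3})$ gadgets in block $0$. It also produces a list in $F$, which we teleport to block $b$ as pending.

The heavy gadgets of the other $b-c$ gates stay where they are. The expected number of gadgets left behind by the window is at most
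\[
\frac{cn}{2}+(b-c)(n+1)+O\bigl(nb^{2/3}+b^2\bigr)
=\frac n2\bigl(b+(b-c)\bigr)+O\bigl(nb^{2/3}\bigr).
\]
Over all windows, the main terms sum to at most $n(h+r)/2$. By H\"older's inequality,
\[
\sum b^{2/3}\le h^{2/3}(d+h/\beta)^{1/3}\le h^{2/3}d^{1/3}+hn^{-1/4}.
\]
At the end, all pending gadgets lie in the last block of the circuit, and we apply Corollary~\ref{cor:last}. We have only teleported gadgets and replaced lists by equivalent ones. The unitary and the Hadamard gates are therefore unchanged.
\end{proof}

\subsection{Repeated Hadamard gates}\label{sec:ancillae}

For a repeated gate, $v_j$ is not available at the start of the window, so its heavy gadgets cannot be moved there. Their cost, however, comes from a function of $F$ alone, which can be computed in advance.

Identify an alternating matrix $N$ on $F$ with the Boolean quadratic form $\sum_{p<q}N_{pq}f_pf_q$, and let $Q_j$ be the form of $N_j$. The heavy gadgets of the $j$th gate are even in number and have slice $N_j$. Up to Clifford gates and a list in $F$, they therefore implement
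\begin{equation}\label{eq:heavy}
(-1)^{v_jQ_j}.
\end{equation}
If an ancilla holds the value of $Q_j$, this phase is a Clifford operation.

An \emph{update} adds the values of $k$ quadratic forms $P_1,\dots,P_k$ on $F$ to $k$ ancillae. It consists of the phase $(-1)^{\sum_iu_iP_i}$, where $u_i$ are the ancilla bits, between two layers of Hadamard gates on the ancillae. The slices of this phase are the matrices of the $P_i$. We implement it by Lemma~\ref{lem:clear}, and teleport the resulting list in $F$ to the end of the window. By Lemma~\ref{lem:lempel}, any update costs $O(kn)$ other gadgets.

If $(P_1,\dots,P_k)$ is uniformly random we can do better. Adding $\delta_i\delta_i^\top$ to the $i$th slice, for independent uniform vectors $\delta_i$, makes the slices independent uniform symmetric matrices. Undoing this takes $k$ pairs. By Lemma~\ref{lem:random}, the expected cost of the update is at most
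\begin{equation}\label{eq:update}
\tfrac12\bigl(k+\sqrt k\bigr)n+O(k^2+k\log n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:anc}]
Split the circuit into $\lceil h/\beta\rceil$ windows and process them from left to right. In each, run Algorithm~\ref{alg:sweep} and replace the heavy gadgets by the phases \eqref{eq:heavy}. All lists in $F$ that arise go to block $b$ as pending, so they do not alter $Q_1,\dots,Q_b$.

Divide $Q_1,\dots,Q_b$ into consecutive $k$-tuples $\mathbf Q_1,\mathbf Q_2,\dots$, padding the last with zeros. Draw a uniformly random $k$-tuple $\mathbf R$ of quadratic forms on $F$. We use two registers of $k$ ancillae. The second holds $\mathbf R$ throughout the window. While the phases belonging to $\mathbf Q_g$ are applied, the first holds
\[
\mathbf Q_g+\mathbf R\quad\text{if $g$ is odd},\qquad
\mathbf Q_g\quad\text{if $g$ is even}.
\]
Each $Q_j$ is then a parity of ancillae when it is needed. Since the parities in $F$ are constant along every path through the window, each phase \eqref{eq:heavy} can be applied with CNOT and $S$ gates.

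Loading the two registers at the start and clearing them at the end takes four updates, of total cost $O(kn)$. Passing from $\mathbf Q_g$ to $\mathbf Q_{g+1}$ is an update by $\mathbf Q_g+\mathbf Q_{g+1}+\mathbf R$. This tuple is uniformly random, so \eqref{eq:update} applies, and there are at most $b/k$ such updates. Including the light gadgets, the expected cost of the window is at most
\[
\left(1+\frac1{\sqrt k}\right)\frac{nb}{2}+O\bigl(b^2+bk+b\log n+kn\bigr).
\]
Since $k\le\sqrt n$, the error terms sum to $O(n^{3/4}h+n^{3/2})$. Corollary~\ref{cor:last} handles the last block. Each update uses $2k$ Hadamard gates, so at most $2h+8k\lceil h/\beta\rceil=O(h+k)$ are added.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

We construct many distinct unitaries with $h$ Hadamard gates, and compare their number with the number of short circuits. Distinctness rests on a residue argument familiar from the single-qubit normal form~\cite{GS}.

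\begin{lemma}\label{lem:words}
For fixed $\ell$, the $2^\ell$ operators $Z^{q_\ell}HT\cdots Z^{q_1}HT$ with $q\in\F^\ell$ are distinct up to phase.
\end{lemma}

\begin{proof}
Represent each operator by its rotation of the Bloch sphere, with axes $e_X,e_Y,e_Z$. The matrix of $Z^qHT$, multiplied by $\sqrt2$, has entries in $\mathbb Z[\sqrt2]$. Modulo $\sqrt2$ it equals
\[
\Pi=(e_Y+e_Z)(e_X+e_Y)^\top,
\]
and $\Pi^2=\Pi$ over $\F$. So any word of length $i\ge1$, multiplied by $(\sqrt2)^{i}$, also reduces to $\Pi$.

Suppose two different words agree up to phase. Cancelling their common left factors gives $ZHTg\propto HTg'$, where $g,g'$ are words of the same length $i$. Hence $g'\propto(T^\dagger XT)g$. The Clifford operator $T^\dagger XT$ exchanges the $X$ and $Y$ axes up to sign. This is a contradiction if $i=0$. If $i\ge1$, it says that exchanging the $X$ and $Y$ rows preserves $\Pi$, which is false because only the $X$ row is zero.
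\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $w$ target qubits and a control register $x$ of $n-w$ qubits. In round $j=1,\dots,h/w$, apply $T$ and then $H$ to every target, followed by $Z^{Q_{ij}(x)}$ on target $i$. Here each $Q_{ij}$ is an arbitrary sum of monomials $x_px_q$ with $p<q$. Finish with the phase $(-1)^{C(x)}$, where $C$ is an arbitrary sum of monomials in three distinct variables. These phases are products of CCZ gates, so the circuit has exactly $h$ Hadamard gates.

For fixed $x$, each target undergoes a word as in Lemma~\ref{lem:words}. The unitary, up to a global phase, therefore determines every $Q_{ij}$. It then determines $C$, since $C(0)=0$. We obtain $2^D$ distinct unitaries, where
\[
D=h\binom{n-w}{2}+\binom{n-w}{3}
=(1-o(1))\left(\frac{hn^2}{2}+\frac{n^3}{6}\right).
\]

Now consider any circuit on $\nu=n+a$ qubits, and write each phase gate as a power of $S$ times at most one $T$. Moving the Clifford gates to the end expresses it as a sequence of $\pi/4$ rotations about signed Pauli operators, followed by one Clifford operator~\cite{GKMR}. There are at most $2^{2\nu^2+3\nu}$ Clifford operators up to phase.

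Let $G$ be the product of the Clifford gates before some point of the circuit. Let $\Lambda$ be the group $G^\dagger\langle Z_1,\dots,Z_\nu\rangle G$, taken modulo signs. It is a maximal commuting group of Pauli operators, and it evolves as follows.
\begin{itemize}
\item CNOT and $S$ gates leave $\Lambda$ unchanged.
\item A T gate rotates about a non-identity element of $\Lambda$, with either sign. This gives $2(2^\nu-1)$ choices.
\item A Hadamard gate replaces $\Lambda$ by a maximal commuting group that meets it in a subgroup of index two. There are $2^\nu-1$ such subgroups, and each lies in exactly two other maximal commuting groups. This again gives $2(2^\nu-1)$ choices.
\end{itemize}
Allowing a blank symbol for padding, circuits with $t+h'\le g$ thus implement at most $2^{(\nu+2)g+2\nu^2+3\nu}$ unitaries. If we instead allow any signed Pauli axis for each rotation, circuits with $t\le g$ implement at most $2^{(2\nu+1)g+2\nu^2+3\nu}$ unitaries.

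Put $D'=D-2\nu^2-3\nu-2=(1-o(1))D$. At most a quarter of our $2^D$ unitaries have a circuit with $t+h'\le D'/(\nu+2)$, and at most a quarter have one with $t\le D'/(2\nu+1)$. Since $\nu=(1+o(1))n$, any of the remaining unitaries satisfies both bounds.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{KW} A.~Kissinger and J.~van de Wetering. Reducing T-count with the ZX-calculus. arXiv:1903.10477. Published as: Reducing the number of non-Clifford gates in quantum circuits, \emph{Phys. Rev. A} 102, 022406, 2020.

\bibitem{ZC} F.~Zhang and J.~Chen. Optimizing T gates in Clifford+T circuit as $\pi/4$ rotations around Paulis. arXiv:1903.12456, 2019.

\bibitem{WYLK} J.~van de Wetering, R.~Yeung, T.~Laakkonen and A.~Kissinger. Optimal compilation of parametrised quantum circuits. arXiv:2401.12877, 2024.

\bibitem{VPV} V.~Vandaele, S.~Perdrix and C.~Vuillot. Optimal number of parametrized rotations and Hadamard gates in parametrized Clifford circuits with non-repeated parameters. arXiv:2407.07846, 2024.

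\bibitem{AMM} M.~Amy, D.~Maslov and M.~Mosca. Polynomial-time T-depth optimization of Clifford+T circuits via matroid partitioning. \emph{IEEE Trans. Comput.-Aided Design Integr. Circuits Syst.} 33(10), 1476--1489, 2014.

\bibitem{AM} M.~Amy and M.~Mosca. T-count optimization and Reed--Muller codes. \emph{IEEE Trans. Inf. Theory} 65(8), 4771--4784, 2019.

\bibitem{CL} G.~D. Cohen and S.~N. Litsyn. On the covering radius of Reed--Muller codes. \emph{Discrete Math.} 106/107, 147--155, 1992.

\bibitem{CH} E.~T. Campbell and M.~Howard. Unified framework for magic state distillation and multiqubit gate synthesis with reduced resource cost. \emph{Phys. Rev. A} 95, 022316, 2017.

\bibitem{HC} L.~E. Heyfron and E.~T. Campbell. An efficient quantum compiler that reduces T count. \emph{Quantum Sci. Technol.} 4, 015004, 2019.

\bibitem{Lempel} A.~Lempel. Matrix factorization over GF(2) and trace-orthogonal bases of GF($2^n$). \emph{SIAM J. Comput.} 4(2), 175--186, 1975.

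\bibitem{Vandaele} V.~Vandaele. Lower T-count with faster algorithms. \emph{Quantum} 9, 1860, 2025. arXiv:2407.08695.

\bibitem{Ruiz} F.~J.~R. Ruiz et al. Quantum circuit optimization with AlphaTensor. \emph{Nature Mach. Intell.} 7, 374--385, 2025.

\bibitem{KGP} K.~Khoruzhii, P.~Gel{\ss} and S.~Pokutta. Tensor decomposition for non-Clifford gate minimization. arXiv:2602.15285, 2026.

\bibitem{Fisher} D.~Fisher, V.~Khrulkov, M.~Saygin, I.~Oseledets and S.~Straupe. LLM-guided evolutionary search for algebraic T-count optimization. arXiv:2603.29894, 2026.

\bibitem{WC} H.~Wang and J.~Cong. Exploiting Pauli commutation don't-cares for global Clifford+T optimization. arXiv:2612.06602, 2026.

\bibitem{EWS} D.~Elimelech, H.~Wei and M.~Schwartz. On the generalized covering radii of Reed--Muller codes. \emph{IEEE Trans. Inf. Theory} 68(7), 2022. arXiv:2107.09902.

\bibitem{CFG} M.~T. Chu, R.~E. Funderlic and G.~H. Golub. A rank-one reduction formula and its applications to matrix factorizations. \emph{SIAM Review} 37(4), 512--530, 1995.

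\bibitem{KRU} S.~Kudekar, T.~Richardson and R.~Urbanke. Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC. \emph{IEEE Trans. Inf. Theory} 57(2), 803--834, 2011.

\bibitem{BLR} M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.} 47(3), 549--595, 1993.

\bibitem{GS} B.~Giles and P.~Selinger. Remarks on Matsumoto and Amano's normal form for single-qubit Clifford+T operators. arXiv:1312.6584, 2013.

\bibitem{GKMR} D.~Gosset, V.~Kliuchnikov, M.~Mosca and V.~Russo. An algorithm for the T-count. \emph{Quantum Inf. Comput.} 14(15--16), 1261--1276, 2014.

\end{thebibliography}
\end{document}
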